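\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Aff}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\RNL}{RNL}
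\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}

\title{A sharp Noether-Lefschetz Theorem for singular surfaces in normal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we find the optimal form of the Noether-Lefschetz theorem of Joshi \cite{Jo}. That theorem concerns a very ample line bundle $L$ on a smooth complex projective threefold $X$. It says that, for $n$ beyond an unspecified $n_0(X,L)$, the normal surfaces $Y\in|nL|$ for which $\Pic(X)\to\Cl(Y)$ is not onto form a locus of codimension at least two. Its special feature is that singular surfaces are counted. We prove (Theorem~\ref{main}) that \emph{the codimension is at least $n-3$ for every $n\geq4$}. Moreover $X$ may be \emph{any normal projective threefold}, and $L$ any ample and globally generated line bundle. The bound remains valid if we add to the locus the members which are reducible or singular along a curve, and those for which $\Cl(X)\to\Cl(Y)$ is not injective. In particular one can always take $n_0=5$, and quartic surfaces show that this is best possible. For very ample $L$ and $n\geq5$ we also settle the case of equality: \emph{the only component of codimension $n-3$, on any normal threefold, is the family of surfaces in $\PP^3$ which contain a line}.

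As an application of the method we describe families of much larger codimension (Theorem~\ref{structure}). Let $L$ be very ample, $\delta\geq2$ and $n\geq32\delta$. The very general member $Y$ of any subvariety of $|nL|$ of codimension less than $\delta(n-\delta)-3$ contains a curve $C$ of degree less than $\delta$, possibly empty, such that $\Cl(X)\simeq\Cl(Y\setminus C)$. This bound on the codimension is again sharp, though we do not claim that the constant $32$ is. From it we obtain the \emph{exact} codimension of the Noether-Lefschetz locus of $|nL|$, for every normal $X$, every ample $L$ and all large $n$ (Corollary~\ref{exact}).

For smooth surfaces in $\PP^3$, the bound $n-3$ and its case of equality are due to Green and Voisin (see \cite{G1}, \cite{G2}, \cite{V1}), and the next value $2n-7$ to Voisin \cite{V2}. For smooth surfaces in a smooth threefold there are bounds of Ein and Lazarsfeld \cite{EL} and of Lopez and Maclean \cite{LM}, under hypotheses involving the canonical bundle or the regularity of the linear system. Otwinowska \cite{Ot} has shown that, for smooth hypersurfaces of large degree in a fixed smooth variety, the components of small codimension come from subvarieties of small degree. Bruzzo and Grassi \cite{BG} treat quasi-smooth surfaces in toric threefolds. These results do not control the components which consist of surfaces with arbitrary singularities. For class groups on a normal threefold, Ravindra and Srinivas \cite{RS} and Ji \cite{Ji} deal with the very general member, that is, with codimension at least one.

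From Green \cite{G1} we take the idea of reducing the problem to a multiplication map, and the regularity argument which handles that map. From Otwinowska \cite{Ot} we take the idea of differentiating Griffiths' period integrals to all orders, keeping track of the powers of an ideal. Two further ingredients allow us to ignore the nature of the singularities. The first is the classical biduality argument, which we iterate in order to replace a given family by a subfamily whose tangent spaces have a fixed base scheme. The second is an argument with algebraic de Rham cohomology and weights, which takes the place of the irreducibility of monodromy. Torsion is excluded by the Lefschetz theorem of Goresky and MacPherson, as is done for linear systems in \cite{DF}.

Section~\ref{prelim} fixes the notation and splits the problem into a topological condition and a condition on rational divisor classes. Section~\ref{machine} gives a criterion for the second condition in terms of multiplication of polynomials, and Section~\ref{weak} establishes the first. The main theorem is proved in Section~\ref{general}. Section~\ref{application} contains the application to larger codimension.

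\section{Preliminaries and notation}\label{prelim}

We work over $\CC$. Throughout, $X$ is a normal projective threefold, $L$ is an ample and globally generated line bundle, $B$ is a globally generated line bundle, and $n\geq4$. We write line bundles additively and put
\[
M=nL+B,\qquad V=H^0(X,M),\qquad H=H^0(X,B).
\]
The case described in the introduction is that of trivial $B$. We fix a finite morphism $\phi:X\to\PP^3$ with $\phi^*\cO(1)=L$, and write $S=\bigoplus S_j$ for the homogeneous coordinate ring of $\PP^3$. We also fix a projective resolution $\tX\to X$ which contains $X_\reg$ as the complement of a divisor. Pull-backs of line bundles are denoted by the same letters. A product of vector spaces of sections means the span of the products. A \emph{curve} is reduced and of pure dimension one, but it may be reducible or empty.

For a variety $Y$ which is smooth in codimension one, $\Cl(Y)=\Pic(Y_\reg)$ is the group of Weil divisor classes. If $Y\in|M|$, then $Y_\reg\subset X_\reg$, because $Y$ is a Cartier divisor.

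\begin{defn}
The \emph{Noether-Lefschetz locus} $\NL(M)\subset|M|$ is the complement of the set of those $Y$ which are integral, have finitely many singular points, and for which $\Cl(X)\to\Cl(Y)$ is an isomorphism. A subset of $|M|$ has \emph{codimension at least $c$} if it lies in a countable union of closed subvarieties of codimension at least $c$.
\end{defn}

Thus $\NL(M)$ contains the locus considered in \cite{Jo}.

\begin{defn}
Let $Y\in|M|$ and let $C\subset Y$ be a curve. The \emph{weak Lefschetz condition} $\WL(Y,C)$ says that $Y$ is integral, that $Y\setminus C$ has finitely many singular points, and that for every group of coefficients the map
\[
H^i(X_\reg)\longrightarrow H^i(Y_\reg\setminus C)
\]
is bijective for $i\leq1$ and injective for $i=2$.
\end{defn}

\begin{defn}
Let $Y\in|M|$ be integral, and let $\tY$ be a resolution of $Y$ which maps to $\tX$. The \emph{rational Noether-Lefschetz condition} $\RNL(Y,C)$ says that $\NS(\tY)_\QQ$ is spanned by the image of $\NS(\tX)$ and by the curves whose image in $Y$ is a point or a component of $C$. This does not depend on $\tY$.
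\end{defn}

\begin{prop}\label{two}
If $\WL(Y,C)$ and $\RNL(Y,C)$ hold, then $\Cl(X)\to\Cl(Y\setminus C)$ is an isomorphism. If in addition $Y$ has finitely many singular points, then $\Cl(Y)$ is the direct sum of $\Cl(X)$ and the free abelian group on the components of $C$.
\end{prop}

\begin{proof}
Put $Y^*=Y_\reg\setminus C$, and choose $\tY$ to contain $Y^*$ as the complement of a divisor, with components $C_j$. With integral coefficients we have an exact sequence
\[
0\to H^1(\tY)\to H^1(Y^*)\to\bigoplus\ZZ C_j\to H^2(\tY)\to H^2(Y^*),
\]
and a similar one for $X_\reg\subset\tX$. The exceptional divisors of $\tX$ are numerically independent, so $H^1(\tX)=H^1(X_\reg)$. By $\WL$, both maps in $H^1(\tX)\to H^1(\tY)\hookrightarrow H^1(Y^*)$ are therefore bijective. Hence $\Pic^0(\tX)\simeq\Pic^0(\tY)$, and the $C_j$ are independent in $H^2(\tY)$. It follows that $\Pic^0(\tX)$ and $\Pic^0(\tY)$ are the kernels of $c_1$ on $\Pic(X_\reg)$ and $\Pic(Y^*)$. As restriction is injective on $H^2$, the map $r:\Pic(X_\reg)\to\Pic(Y^*)$ is injective. Its cokernel is the quotient of $\NS(\tY)$ by $\NS(\tX)$ and the $C_j$, which is torsion by $\RNL$.

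Suppose that $pb=r(a)$ with $p$ prime. The Kummer sequence embeds $\Pic/p$ in $H^2(\mu_p)$, so $a=pa'$ by $\WL$. The $p$-torsion class $b-r(a')$ comes from $H^1(Y^*,\mu_p)=H^1(X_\reg,\mu_p)$, and so it lies in the image of $r$. Thus the cokernel has no torsion, and $r$ is onto. The last assertion follows from the independence of the $C_j$.
\end{proof}

A \emph{family} is a smooth irreducible variety $Z$ with a morphism $Z\to V\setminus\{0\}$, $t\mapsto f_t$. The divisor of $f_t$ is denoted by $Y_t$. To \emph{shrink} $Z$ is to replace it by a dense open subset. A \emph{cone} is a family given by a locally closed subvariety of $V\setminus\{0\}$ which is stable under scalars. The derivatives $\partial_vf$, for $v$ in the tangent space $\Tan_tZ$, form a subspace of $V$. We write $\fb_t\subset\cO_X$ for its base ideal, and $T_t\subset S_n\otimes H$ for its inverse image under the multiplication map $S_n\otimes H\to V$.

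\begin{lemma}\label{spread}
Let $Z$ be a family, and let $C_t\subset Y_t$ be an algebraic family of curves. If $\WL(Y_t,C_t)$ holds for a Zariski dense set of $t$, it holds for general $t$. If the general $Y_t$ is integral and $\RNL(Y_t,C_t)$ holds for a Zariski dense set of $t$, it holds for very general $t$.
\end{lemma}

\begin{proof}
The first two requirements in $\WL$ are constructible. After shrinking $Z$, the spaces $(Y_t)_\reg\setminus C_t$ form a topological fibre bundle (see \cite{Ve}), and then the third is independent of $t$. For $\RNL$, shrink $Z$ so that there is a simultaneous resolution in which the curves occurring in the definition form a relative normal crossing divisor. Together with $\NS(\tX)$ they span a subspace of $H^2(\tY_t,\QQ)$ of constant dimension. It remains to recall that the Picard number of $\tY_t$ is smallest at very general $t$.
\end{proof}

Finally we count the surfaces which contain a curve of given degree. Put
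\[
\chi_j(e)=\sum_{i=0}^j\min(i+1,e),\qquad \chi(e)=\chi_n(e),
\]
so that $\chi(e)=en-e(e-3)/2$ for $e\leq n+1$. A set of $e$ points in a projective space imposes at least $\min(i+1,e)$ conditions on forms of degree $i$. Taking a general hyperplane section, we see that a curve of degree $e$ imposes at least $\chi_j(e)$ conditions on forms of degree $j$. Multiplying by a general section of $B$, we find that a curve $C\subset X$ imposes at least $\chi(\deg\phi(C))$ conditions on $V$, and at least $\chi(L\cdot C)$ conditions if $L$ is very ample. By a theorem of Eisenbud and Harris \cite{EH}, the Chow variety of curves of degree $e$ in $\PP^3$ has dimension $\kappa(e)$, where $\kappa(1)=4$ and $\kappa(e)=e(e+3)/2+3$ for $e\geq2$.

\begin{lemma}\label{count}
Let $1\leq e\leq n$. The members of $|M|$ containing a curve $C$ with $\deg\phi(C)=e$ form a constructible set of codimension at least
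\[
\chi(e)-\kappa(e)=\begin{cases}n-3&\text{if }e=1,\\ e(n-e)-3&\text{if }e\geq2.\end{cases}
\]
If $L$ is very ample, the same holds for the members containing a curve $C$ with $\deg\phi(C)\leq e\leq L\cdot C$.
\end{lemma}

\begin{proof}
The curves in question have bounded degree, and each is determined by its image up to finitely many choices. So they depend on at most $\kappa(e)$ parameters. Each imposes at least $\chi(e)$ conditions.
\end{proof}

\section{The period machine}\label{machine}

In this section we reduce the condition $\RNL$ to a statement about multiplication of polynomials. Let $Z$ be a family with integral members. A section $\omega$ of $K_{\tX}+M$ is \emph{adjoint} to $Y_t$ if the residue of $\omega/f_t$ on $(Y_t)_\reg$ extends to a holomorphic form on a resolution of $Y_t$. If the subspaces $Q_t\subset S_d$ form an algebraic vector bundle on $Z$, we write $Q'_t\subset S_d$ for the span of $Q_t$ and of the first derivatives at $t$ of the local sections of this bundle.

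\begin{prop}\label{criterion}
Let $Z$ be a family with integral members. Let $0\leq d<n$, $m\geq0$ and $\epsilon\in\{0,1\}$. Let $Q_t\subset S_d$ be a vector bundle on $Z$ whose base loci $\Bs Q_t\subset\PP^3$ have dimension at most one, and put $\Gamma_t=\Bs Q_t\cup\phi(\Sing X)$. Let
\[
A\subset H^0(\tX,K_{\tX}+M-(m+\epsilon d)L)
\]
be a fixed subspace. Assume the following for every $t$.
\begin{description}
\item[\rm(\ref{criterion}.1)] $Q'_tS_{n+m-d}\otimes H\subset T_tS_m$.
\item[\rm(\ref{criterion}.2)] For every $x\in\PP^3\setminus\Gamma_t$, the space $A$ maps onto the space of sections over the finite scheme $\phi^{-1}(x)$.
\item[\rm(\ref{criterion}.3)] If $\epsilon=0$, the elements of $S_mA$ are adjoint to $Y_t$.
\end{description}
Let $C_t$ be the union of the curves in $Y_t\cap\phi^{-1}(\Bs Q_t)$. Then $\RNL(Y_t,C_t)$ holds for very general $t$.
\end{prop}

\begin{proof}
We use Lemmas~\ref{adjoint} and \ref{derham}, which are proved below.

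By (\ref{criterion}.1), the elements of $Q'_t$ pull back to sections of $\fb_t\cdot\cO_X(dL)$. In particular the zeros of $\fb_t$ lie over $\Bs Q_t$. Put $X_t^\circ=X\setminus\phi^{-1}(\Gamma_t)$ and $Y_t^\circ=Y_t\cap X_t^\circ$. The total space of the $Y_t^\circ$ is smooth, since at each of its points some derivative $\partial_vf$ is nonzero. After shrinking $Z$, every $Y_t^\circ$ is therefore smooth. A component of $\phi^{-1}\phi(\Sing X)$ which lies in every $Y_t$ lies in the zero set of $\fb_t$. So we may also assume that $Y_t\setminus Y_t^\circ$ is the union of $C_t$ and a finite set. Shrinking once more, we get a smooth projective family of resolutions $\tY_t$, mapping to $\tX$, in which $Y_t^\circ$ is the complement of a divisor. We may also assume that the conclusion of Lemma~\ref{adjoint}, with $X_1=\tX$, holds for all $t$.

Let $0\in Z$ be very general, so that every divisor class on $\tY_0$ remains of type $(1,1)$ on the nearby fibres. We drop the index $0$. Let $\lambda\in\NS(\tY)_\QQ$ be orthogonal to $\NS(\tX)$ and to the components of $\tY\setminus Y^\circ$. We have to show that $\lambda=0$. Since $\lambda\cdot L=0$, by the Hodge index theorem it is enough to show that $\lambda^2=0$.

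The class $\lambda$ restricts to zero on $\tY\setminus Y^\circ$. Hence it is dual to a compact rational $2$-cycle $\sigma$ in $Y^\circ$. Numerical and homological equivalence agree for curves on $\tX$, so $\sigma$ is zero in $H_2(\tX,\QQ)$. Let $\gamma$ be the tube over $\sigma$ in $X^\circ\setminus Y$. For $t$ near $0$, the cycle $\gamma$ avoids $Y_t$. It is homologous to the tube over a cycle in $Y_t^\circ$ which represents the flat transport of $\lambda$. That class has type $(1,1)$, and so
\begin{equation}\label{start}
\int_\gamma\frac{\omega}{f_t}=0\qquad\text{whenever $\omega$ is adjoint to $Y_t$.}
\end{equation}

\emph{Step 1: periods with poles of every order.} For $k\geq1$ put $i=k-1+\epsilon$ and
\[
R_{k,t}=Q_t^{\,i}\,S_{m+(k-1)(n-d)},\qquad R'_{k,t}=Q'_t\,Q_t^{\,i-1}\,S_{m+(k-1)(n-d)},
\]
where both spaces are understood to be $S_m$ if $i=0$. We claim that, for $t$ near $0$,
\begin{equation}\label{periods}
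\int_\gamma\frac{s\,h\,a}{f_t^{\,k}}=0\qquad\text{for all } s\in R'_{k,t},\ h\in H^{\otimes(k-1)},\ a\in A.
\end{equation}
For $k=1$ this follows from (\ref{start}), by (\ref{criterion}.3) if $\epsilon=0$ and by Lemma~\ref{adjoint} if $\epsilon=1$. Assume it for $k$. Let $s(t)$ be the product of $i$ local sections of the bundle $Q_t$ and a constant element of $S_{m+(k-1)(n-d)}$. Both $s$ and its first derivatives lie in $R'_{k,t}$. Differentiating (\ref{periods}) along $v\in\Tan_tZ$ therefore gives
\[
\int_\gamma\frac{(\partial_vf)\,s\,h\,a}{f_t^{\,k+1}}=0.
\]
By (\ref{criterion}.1) we have $T_tR_{k,t}\supset R'_{k+1,t}\otimes H$. This proves (\ref{periods}) for $k+1$.

Now take $t=0$, and let $\cN$ be the span of the rational $3$-forms $sha/f^k$, with $k\geq1$ and $s\in R_k$. They are regular on $X^\circ\setminus Y$, and their periods over $\gamma$ vanish. Put $W=QS_{n-d}H\subset V$. Then $\cN$ is stable under multiplication by the functions $w/f$, $w\in W$.

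\emph{Step 2: the size of $\cN$.} Choose a smooth projective $X'$ with a birational morphism to $\tX$ which is an isomorphism over $X^\circ$, and with the following two properties. The section $f$ and a basis of $W$ define a morphism $\psi$ from $X'$ to a projective space. The set $E=X'\setminus X^\circ$ is a divisor which forms, together with the closure $Y'$ of $Y^\circ$, a simple normal crossing divisor. Let $\Aff$ be the affine space where the coordinate corresponding to $f$ is nonzero, and put $U=\psi^{-1}(\Aff)$ and $D=E\cap U$. Then $U\subset X'\setminus Y'$ and $U\setminus D=X^\circ\setminus Y$.

Given $y\in X^\circ$, choose $u\in QS_{n-d-1}H$ with $u(y)\neq0$. The subspace $uS_1\subset W$ defines a linear projection to $\PP^3$ which is regular at $\psi(y)$. Its composite with $\psi$ agrees, wherever it is defined, with the morphism $X'\to\PP^3$. So the scheme-theoretic fibre of $\psi$ through $y$ is a closed subscheme of $\phi^{-1}(\phi(y))$. It follows that $\psi^{-1}\psi(E)=E$, and that $\psi$ has finite fibres on $X^\circ$. Since $R_1$ has no base point outside $\Gamma$, it also follows from (\ref{criterion}.2) and Nakayama's lemma that $\cN$ generates $\psi_*K_U$ on $\Aff\setminus\psi(D)$. Let $I\subset\CC[\Aff]$ be the ideal of $\psi(D)$. The $\CC[\Aff]$-module $H^0(U,K_U)$ is finitely generated, so
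\[
I^jH^0(U,K_U)\subset\cN\qquad\text{for some } j.
\]
By Lemma~\ref{derham}, every class in $H^3(U,\CC)$ which vanishes on $D$ has period zero over $\gamma$.

\emph{Step 3: a class with period $\lambda^2$.} The group $H^2(X',\QQ)$ is spanned by $H^2(\tX,\QQ)$ and the components of $E$. Hence $\sigma$ is zero in $H_2(X',\QQ)$. By the Gysin sequence there is a class $\alpha\in H^3(X'\setminus Y',\QQ)$ whose residue is the class in $H^2(Y',\QQ)$ dual to $\sigma$. Then $\langle\alpha,\gamma\rangle=\pm\,\sigma\cdot\sigma=\pm\lambda^2$.

Let $E_l$ be the components of $E$, and put $G=E\setminus Y'$ and $G_l=E_l\setminus Y'$. Since $\sigma$ avoids $E$, the restriction of $\alpha$ to $G_l$ has zero residue along $E_l\cap Y'$. So it comes from $H^3(E_l)$, and it lies in the part of weight at most $3$. By the Mayer-Vietoris sequence, the kernel of $H^3(G)\to\bigoplus H^3(G_l)$ is a quotient of the second cohomology of a curve, and so it has weights at most $2$. Morphisms of mixed Hodge structures are strict for the weight filtration \cite{De}. Therefore $\alpha|_G$ lies in the part of weight at most $3$. By strictness again, it is the restriction of a class of weight $3$ on $X'\setminus Y'$, that is, of a class from $H^3(X')$. Subtracting this class does not change the residue, so we may assume that $\alpha|_G=0$. Then $\alpha|_U$ vanishes on $D$, and Step 2 gives $\lambda^2=0$.
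\end{proof}

The first of the two lemmas is the analogue of the classical fact that the derivatives of an equisingular family of plane curves are adjoint curves.

\begin{lemma}\label{adjoint}
Let $Z$ be a family with integral members, and let $X_1\to\tX$ be a birational morphism with $X_1$ smooth and projective. For general $t$, every global section of $\fb_t\cdot\cO_{X_1}(K_{X_1}+M)$ is adjoint to $Y_t$.
\end{lemma}

\begin{proof}
After shrinking $Z$ there is a smooth projective family of resolutions $\tY_t$ whose total space has a morphism $\nu$ to $X_1$. The question is local on $\tY_t$, so we may trivialize $M$. It suffices to show that $\Res(g\eta/f_t)$ is holomorphic when $g=\partial_vf$ and $\eta$ is a local holomorphic $3$-form on $X_1$. Lift $v$ locally to a holomorphic vector field $\tilde v$ along $\tY_t$. Differentiating the equation of the family gives $g+df_t(\nu_*\tilde v)=0$ on $\tY_t$. Near a general point write $\eta=df_t\wedge\theta$. Then
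\[
(\iota_{\tilde v}\,\nu^*\eta)|_{\tY_t}=-g\,\theta|_{\tY_t}=-\Res(g\eta/f_t),
\]
and the left hand side is holomorphic everywhere.
\end{proof}

\begin{lemma}\label{derham}
Let $\psi:U\to\Aff$ be a projective morphism from a smooth threefold to an affine space. Let $I\subset\CC[\Aff]$ be an ideal whose zero set in $U$ is a simple normal crossing divisor $D$, and suppose that $\psi$ has finite fibres outside $D$. Then for every $j$, each class in the kernel of $H^3(U,\CC)\to H^3(D,\CC)$ is represented by an algebraic form in $I^jH^0(U,K_U)$.
\end{lemma}

\begin{proof}
For $a\geq1$ consider the complex $\mathcal C_a=\Omega_U^\bullet(\log D)(-aD)$. By the algebraic de Rham theorem, $\mathcal C_1$ computes $H^*(U,D;\CC)$. The inclusions $\mathcal C_{a+1}\subset\mathcal C_a$ are quasi-isomorphisms, because the residues of the connection $d$ on $\cO_U(-aD)$ are nonzero (see \cite[Lemma 2.10]{EV}). So the given class lifts to a compatible system of classes $\alpha_a\in\mathbf H^3(U,\mathcal C_a)$.

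Let $\cG$ be locally free on $U$. By \cite[3.3.2]{EGA}, the module $\bigoplus_aH^q(U,I^a\cG)$ is finitely generated over $\bigoplus_aI^a$. Hence, for large $a$ and all $b$, the image of $H^q(I^{a+b}\cG)$ in $H^q(I^a\cG)$ is $I^bH^q(I^a\cG)$. If $q>0$ this image is zero for large $b$, since $H^q(I^a\cG)$ is a finitely generated module supported on the zeros of $I$. The filtrations $I^a\cG$ and $\cG(-aD)$ are cofinal. We conclude that for $q>0$ the inverse system $H^q(\cG(-aD))$ is pro-zero, and that $H^0(\cG(-aD))\subset I^jH^0(\cG)$ for large $a$.

Let $\overline{\mathcal C}_a$ be the quotient of $\mathcal C_a$ by its term of degree $3$. The group $\mathbf H^3(\overline{\mathcal C}_a)$ is filtered by subquotients of the groups $H^{3-p}(\Omega_U^p(\log D)(-aD))$ with $p\leq2$. So the system $\mathbf H^3(\overline{\mathcal C}_a)$ is pro-zero, and every $\alpha_a$ maps to zero in it. Thus $\alpha_a$ comes from $H^0(K_U(-(a-1)D))$, and it remains to take $a$ large.
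\end{proof}

The next lemma will be used to verify (\ref{criterion}.2).

\begin{lemma}\label{generation}
Let $X_1$ be a projective resolution of $X$, let $\rho:X_1\to\PP^3$ be the induced morphism, and let $N$ be a globally generated line bundle on $X_1$. Then $\rho_*\cO(K_{X_1}+jL+N)$ is globally generated in each of the following cases:
\begin{enumerate}
\item $j\geq4$;
\item $j=3$ and $N\cdot L^2>0$;
\item $j=2$, $N\cdot L^2>L^3$, and $|N|$ maps $X_1$ onto a variety of dimension at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
The higher direct images vanish by the relative Kawamata-Viehweg theorem. So the sheaf is $0$-regular, hence globally generated, provided that $H^i(K_{X_1}+(j-i)L+N)=0$ for $i=1,2,3$. For $i<j$ this is the Kawamata-Viehweg theorem. The remaining groups are dual to $H^0(-N)$ in the second case, and to $H^0(L-N)$ and $H^1(-N)$ in the third. The first two vanish because these bundles have negative intersection with $L^2$. The last vanishes by Mumford's theorem \cite[Theorem 2]{Mu}, which applies to globally generated bundles whose image has dimension at least two.
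\end{proof}

\section{The weak Lefschetz condition}\label{weak}

Here we show that the general member of a cone of codimension $c$ has the topology of the general member of a linear system of codimension at most $4c$.

\begin{prop}\label{topology}
Let $Z$ be a cone of codimension at most $c$ in $V$, where $4c<\binom{n+1}2$, and let $C$ be a curve contained in every $Y_t$. Assume that, for every $t$, each integral curve $C'\subset Y_t$ with $\chi(\deg\phi(C'))\leq4c$ is a component of $C$. Then $\WL(Y_t,C)$ holds for some $t\in Z$.
\end{prop}

We need the following form of the biduality argument. It will be used again in the next section.

\begin{lemma}\label{contact}
Let $W$ be a finite dimensional vector space, and let $Z$ be a smooth irreducible locally closed subvariety of codimension $m$ in a translate of $W$. Let $\Xi\subset W^*\setminus\{0\}$ be closed and stable under scalars. Suppose that for general $t\in Z$ some element of $\Xi$ annihilates $\Tan_tZ$. Then there is an irreducible closed subset $\Xi_0\subset\Xi$ with the following property. For general $\xi\in\Xi_0$, some smooth irreducible locally closed $Z'\subset Z$ lies, with codimension at most $m-1$, in a translate of
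\[
W'=(\Tan_\xi\Xi_0)^\perp\subset W.
\]
If $Z\subset W$ is stable under scalars, then so is $Z'$, and $Z'\subset W'$.
\end{lemma}

\begin{proof}
Consider the pairs $(t,\xi)\in Z\times\Xi$ with $\xi(\Tan_tZ)=0$, and let $J$ be a component of this set which dominates $Z$. It is stable under scaling $\xi$, so $\dim J\geq\dim Z+1$. Let $\Xi_0$ be the closure of its image in $\Xi$, and let $k=\dim\Xi_0$. Replace $J$ by the dense open subset where it is smooth and maps submersively to the smooth part of $\Xi_0$. Let $Z'$ be a component of its fibre over a general $\xi$. Then $\dim Z'\geq\dim Z+1-k$, while $\dim W'=\dim W-k$.

The form $\langle\xi,dt\rangle$ vanishes on $J$, and hence so does its differential. Thus $\dot\xi_1(\dot t_2)=\dot\xi_2(\dot t_1)$ for any two tangent vectors $(\dot t_1,\dot\xi_1)$ and $(\dot t_2,\dot\xi_2)$ at a point of $J$. Taking $\dot\xi_2=0$, we see that all tangent spaces of $Z'$ lie in $W'$. So $Z'$ lies in a translate of $W'$, with codimension at most $m-1$. If $Z$ is stable under scalars, the construction is invariant under scaling $t$, and then $t\in\Tan_tZ'\subset W'$ for $t\in Z'$.
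\end{proof}

\begin{proof}[Proof of Proposition~\ref{topology}]
For a nonzero subspace $W\subset V$, let $\Xi_W\subset W^*\setminus\{0\}$ be the cone over the closure of the image of $X$ under the rational map defined by $W$. It has dimension at most $4$. Start with $W=V$, and apply Lemma~\ref{contact} to $\Xi_W$ for as long as its hypothesis holds, each time replacing $(Z,W)$ by $(Z',W')$. There are at most $c$ steps. At the end, after shrinking, we have a subspace $W$ of codimension at most $4c$ and a cone $Z\subset W$, contained in the original one, such that
\begin{equation}\label{free}
\text{no element of $\Xi_W$ annihilates $\Tan_tZ$, for any $t\in Z$.}
\end{equation}

There are only finitely many integral curves in $X$ on which $W$ restricts to a space of dimension at most one. Otherwise we could choose $n+1$ of them with distinct images in $\PP^3$. Their union would impose at least $\chi(n+1)=\binom{n+2}2$ conditions on $V$, and at most $n+1$ on $W$. This would give $\codim W\geq\binom{n+1}2$, which is false. Let $X^\circ$ be the complement in $X_\reg$ of these curves and of the base locus of $W$. Then $X\setminus X^\circ$ has dimension at most one, and $W$ defines a morphism $\psi$ with finite fibres on $X^\circ$.

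By (\ref{free}), a point lies on all the $Y_t$ exactly when it is a base point of $W$. An integral base curve $C'$ of $W$ satisfies $\chi(\deg\phi(C'))\leq4c$, so it is a component of $C$. Consequently, for general $t$, the set $Y_t\setminus X^\circ$ is the union of $C$ and a finite set.

Choose a smooth compactification of $X^\circ$, with simple normal crossing boundary, to which $\psi$ extends. Let $O$ be one of its strata, the open one included. By (\ref{free}), the hyperplanes defined by the $f_t$ cut out a smooth divisor in $O\times Z$. By generic smoothness, for general $t$ the hyperplane defined by $f_t$ is transversal to $\psi|_O$ for every $O$. The hyperplanes with this property form a Zariski open set. Over it their inverse images in $X^\circ$ form a fibre bundle, by Ehresmann's theorem.

We now use the theorem of Goresky and MacPherson \cite[Part II, 1.1]{GM}: if a smooth connected threefold maps to a projective space with finite fibres, not necessarily properly, then it forms a $2$-connected pair with the inverse image of a general hyperplane. By the preceding paragraph, $Y_t\cap X^\circ$ is smooth and $(X^\circ,Y_t\cap X^\circ)$ is $2$-connected for general $t\in Z$. Thus $Y_t$ is irreducible and generically reduced. Being a Cartier divisor on a normal variety, it is integral. Finally, $X^\circ\subset X_\reg$ and $Y_t\cap X^\circ\subset(Y_t)_\reg\setminus C$ have complements of codimension at least two. These inclusions therefore induce isomorphisms on cohomology in degrees at most $2$, and $\WL(Y_t,C)$ follows.
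\end{proof}

\section{The sharp Noether-Lefschetz Theorem}\label{general}

We can now prove the main result. Let $\Sigma\subset|M|$ be the set of surfaces which contain a curve whose image under $\phi$ is a line. It is closed, by semicontinuity of fibre dimension, and it has codimension at least $n-3$ by Lemma~\ref{count}.

\begin{thm}\label{main}
Let $X$ be a normal complex projective threefold, $L$ an ample and globally generated line bundle, and $B$ a globally generated line bundle. Let $n\geq4$ and $M=nL+B$.
\begin{enumerate}
\item The locus $\NL(M)$ has codimension at least $n-3$ in $|M|$.
\item If $n\geq5$, then $\NL(M)\setminus\Sigma$ has codimension at least $n-2$.
\item If $n\geq5$ and $L$ is very ample, then $\NL(M)$ has codimension at least $n-2$, unless $(X,L,B)=(\PP^3,\cO(1),\cO)$. In that case the surfaces containing a line form the only component of codimension $n-3$.
\end{enumerate}
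\end{thm}

\begin{proof}
Let $Z$ be a cone with no member in $\Sigma$, of codimension $c$, where
\begin{equation}\label{range}
n\geq5\text{ and }c\leq n-3,\qquad\text{or}\qquad n=4\text{ and }c=0.
\end{equation}
We show that the very general member of $Z$ is not in $\NL(M)$. The first two assertions then follow by induction on the codimension: apply this to $|M|$, then to each of the countably many exceptional subvarieties not contained in $\Sigma$, and so on.

Suppose that $n\geq5$. Both $2n-7$ and $3n-12$ exceed $c$. By Lemma~\ref{count} we may therefore shrink $Z$ so that no member contains a nonempty curve whose image has degree at most $3$. Moreover $\chi(4)=4n-2>4c$ and $4c<\binom{n+1}2$. So Proposition~\ref{topology} applies, with $C=\emptyset$, to every dense open subcone of $Z$. It clearly applies when $c=0$ as well. By Lemma~\ref{spread}, we may assume that $\WL(Y_t,\emptyset)$ holds for all $t$. By Proposition~\ref{rational} below and Lemma~\ref{spread}, $\RNL(Y_t,\emptyset)$ holds for very general $t$. Proposition~\ref{two} now shows that the very general $Y_t$ is not in $\NL(M)$.

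For the third assertion we estimate the codimension of $\Sigma$. By Bertini's theorem, the lines whose inverse image is not an irreducible curve of degree $L^3$ depend on at most three parameters. They contribute a set of codimension at least $n-2$. If $L^3\geq2$, the other lines contribute a set of codimension at least $\chi(2)-4\geq n-2$. If $L^3=1$, then $\phi$ is an isomorphism and $B=\cO(b)$ with $b\geq0$. In that case $\Sigma$ is irreducible, lies in $\NL(M)$, and has codimension $n+b-3$.
\end{proof}

\begin{prop}\label{rational}
Let $Z$ be a cone whose codimension $c$ satisfies {\rm(\ref{range})}. Assume that its members are integral and not in $\Sigma$. Then $\RNL(Y_t,\emptyset)$ holds for some $t\in Z$.
\end{prop}

The tangent spaces of $Z$ may have base points, and these may move with $t$. The first lemma fixes them. Fixing a moving point uses up two degrees and gains only one unit of codimension. What keeps the bound sharp is that two moving points can share the same two degrees, by means of the line joining them.

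Fix $f_0\in Z$. Let $Z_0$ be the smooth locus of a component of the set of $w\in S_n\otimes H$ for which $f_0+w$ belongs to $Z$. It has codimension at most $c$ in $S_n\otimes H$. We regard it and its subvarieties as families by means of $w\mapsto f_0+w$.

\begin{lemma}\label{fixing}
There are an ideal sheaf $\fq$ on $\PP^3$, which is a product of $d\geq0$ ideals of points and lines, and a smooth irreducible locally closed $Z_1\subset Z_0$, with the following properties.
\begin{description}
\item[\rm(\ref{fixing}.1)] $Z_1$ lies in a translate of $W=H^0(\fq(n))\otimes H$. We denote its codimension there by $m$.
\item[\rm(\ref{fixing}.2)] Either {\rm(I)} $d+m\leq c$, or {\rm(II)} $d+m\leq c+1$ and two of the $d$ factors are the ideal $\fm_y$ of one point $y$.
\item[\rm(\ref{fixing}.3)] For every $t\in Z_1$, the subspace $\Tan_tZ_1\subset W$ generates $\fq(n)\otimes H$.
\end{description}
\end{lemma}

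\begin{proof}
The pair $(\cO,Z_0)$ satisfies the first two conditions. Suppose that $(\fq,Z_1)$ satisfies them, and that the third fails for general $t$. We construct a pair which satisfies the first two with a smaller $m$. This suffices, because the third condition is open in $t$ and holds when $m=0$.

By a theorem of Conca and Herzog \cite{CH}, a product of $d$ ideals generated by linear forms is $d$-regular. Put $\cF=\fq(n)\otimes H$. Since $d\leq c+1<n$, the sheaf $\cF(-1)$ is globally generated, and so $W$ embeds $\PP(\cF)$ in a projective space. Let $\Xi\subset W^*\setminus\{0\}$ be the cone over the image. It consists of the nonzero functionals which factor through a fibre of $\cF$, and it comes with a morphism to $\PP^3$. Lemma~\ref{contact} applies, and gives $\Xi_0$, $\xi$, $W'$ and $Z'$. Let $x\in\PP^3$ be the image of $\xi$. We define a new ideal $\fq'$, with $H^0(\fq'(n))\otimes H\subset W'$, as follows.

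If $\Xi_0$ maps to the single point $x$, then the sections of $\fm_x\cF$ vanish on $\Xi_0$, so they lie in $W'$. Take $\fq'=\fm_x\fq$. This raises $d$ by one.

If $\Xi_0$ does not map to a point, then the sections of $\fm_x^2\cF$, regarded as functions on $\Xi_0$, vanish to order two at $\xi$. So they lie in $W'$. In case (I), take $\fq'=\fm_x^2\fq$. This raises $d$ by two. In case (II), write $\fq=\fm_y^2\fq_0$. As $\xi$ is general we have $x\neq y$. Let $\Lambda$ be the line through $x$ and $y$, and take
\[
\fq'=\mathcal I_\Lambda^2\,\fq_0\subset\fm_x^2\fm_y^2\,\fq_0.
\]
This does not change $d$.

Intersect $Z'$ with the translate of $H^0(\fq'(n))\otimes H$ through one of its points, and take the smooth locus of a component. Its codimension in this translate is at most $m-1$. So (\ref{fixing}.2) is preserved: the first construction leaves the case unchanged, the second leads from (I) to (II), and the third leads from (II) to (I).
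\end{proof}

The second lemma is Green's multiplication theorem \cite{G1}, with an arbitrary regular sheaf in place of a line bundle.

\begin{lemma}\label{green}
Let $\cF$ be a $0$-regular coherent sheaf on $\PP^3$, and let $T\subset W=H^0(\cF)$ be a subspace of codimension $m$ which generates $\cF$. Then $TS_m=H^0(\cF(m))$.
\end{lemma}

\begin{proof}
We may assume that $m\geq1$. The cohomology sequence shows that the kernel $\mathcal M$ of $W\otimes\cO\to\cF$ is $1$-regular, so it is a quotient of some $\cO(-1)^r$. Since $T$ generates $\cF$, the sheaf $\mathcal M$ maps onto $(W/T)\otimes\cO\simeq\cO^m$. The Buchsbaum-Rim complex resolves the kernel of the surjection $\cO(-1)^r\to\cO^m$ by sums of copies of $\cO(-m-1),\cO(-m-2),\dots$, in this order. So that kernel is $(m+1)$-regular. Hence $H^0(\mathcal M(m))$ maps onto $(W/T)\otimes S_m$. This gives $TS_m=WS_m$, which is $H^0(\cF(m))$ by regularity.
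\end{proof}

\begin{proof}[Proof of Proposition~\ref{rational}]
Take $\fq$, $d$, $Z_1$ and $m$ from Lemma~\ref{fixing}. We apply Proposition~\ref{criterion} to the family $Z_1$, for which $T_t\supset\Tan_tZ_1$. In each case $\Bs Q_t$ will be a union of points and lines. Since no member lies in $\Sigma$, the curve $C_t$ will be empty.

Let $X_1\to\tX$ be a smooth projective modification, isomorphic away from the zeros of $\fq$, such that $\fq\cO_{X_1}=\cO(-F)$ is invertible. Take
\[
\epsilon=0,\qquad Q_t=H^0(\fq(d)),\qquad A=H^0(X_1,K_{X_1}+M-mL-F).
\]
Here $Q'_t=Q_t$, so (\ref{criterion}.1) follows from Lemma~\ref{green} applied to $\fq(n)\otimes H$. By (\ref{fixing}.3) we have $\fb_t\supset\fq\cO_X$, so (\ref{criterion}.3) follows from Lemma~\ref{adjoint}. For (\ref{criterion}.2), write
\[
M-mL-F=jL+N,\qquad j=n-m-d,\qquad N=dL-F+B.
\]
The bundle $N$ is globally generated. The image of $F$ in $\PP^3$ has dimension at most one, so $N\cdot L^2=dL^3+B\cdot L^2$. In case (II) we have $j\geq2$ and $d\geq2$. Also $N$ is then the sum of a globally generated bundle and of the bundle which defines projection from $y$, so the image of $|N|$ has dimension at least two. Thus Lemma~\ref{generation} applies. In case (I) we have $j\geq3$, and Lemma~\ref{generation} applies unless $j=3$, $d=0$ and $B$ is trivial. Whenever it applies it gives (\ref{criterion}.2), because over $\PP^3\setminus\Gamma_t$ the morphism $X_1\to\PP^3$ is the finite morphism $\phi$.

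In the remaining case $n\geq5$, and $T=\Tan_tZ_1\subset S_n$ is base point free of codimension $n-3$. Let $c_k$ be the codimension of $TS_k$ in $S_{n+k}$. By the theorems of Macaulay and Gotzmann, for a base point free subspace of $S_n$ of codimension at most $n$, the sequence $c_k$ decreases strictly until it reaches zero (see \cite{G2}). So $c_{n-5}\leq2$ and $c_{n-4}\leq1$. The left kernel $P_t\subset S_1$ of the pairing
\[
S_1\times(S_{2n-5}/TS_{n-5})\longrightarrow S_{2n-4}/TS_{n-4}
\]
therefore has dimension at least two. After shrinking $Z_1$, the $P_t$ form a vector bundle. We now apply Proposition~\ref{criterion} with
\[
\epsilon=0,\quad d=2,\quad m=n-4,\quad Q_t=P_t^2,\quad A=H^0(\tX,K_{\tX}+4L).
\]
Since $Q'_t\subset P_tS_1$, condition (\ref{criterion}.1) holds by the definition of $P_t$. Condition (\ref{criterion}.2) follows from Lemma~\ref{generation}. Condition (\ref{criterion}.3) follows from Lemma~\ref{adjoint}, because $\fb_t=\cO_X$. This proves the proposition, and with it Theorem~\ref{main}.
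\end{proof}

\section{Application to larger codimension}\label{application}

In a range of codimensions which grows quadratically with $n$, curves of low degree account for the whole class group. The constants do not depend on $X$.

\begin{thm}\label{structure}
Let $X$ be a normal complex projective threefold, $L$ a very ample line bundle, and $B$ a globally generated line bundle. Let $\delta\geq2$ and $n\geq32\delta$. Let $Y$ be a very general member of an irreducible subvariety of $|nL+B|$ of codimension
\[
c<\delta(n-\delta)-3.
\]
Then the union $C$ of all the integral curves of degree less than $\delta$ on $Y$ is a curve with $L\cdot C<\delta$. The surface $Y$ is integral, $Y\setminus C$ has finitely many singular points, and
\[
\Cl(X)\longrightarrow\Cl(Y\setminus C)
\]
is an isomorphism. If $Y$ is normal, then $\Cl(Y)$ is the direct sum of $\Cl(X)$ and the free abelian group on the components of $C$.
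\end{thm}

We first draw the consequence announced in the introduction. Let $L$ be any ample line bundle on $X$, and let $\mu$ be the least degree $L\cdot C$ of a nonempty curve on $X$. The integral curves of degree $\mu$ are parametrized by an open subscheme of finite type of the Hilbert scheme. Let $\mathcal H_1,\dots,\mathcal H_r$ be its irreducible components, and let $g_i$ be the arithmetic genus of the curves in $\mathcal H_i$. Let $\Sigma_i\subset|nL|$ be the set of surfaces which contain a curve from $\mathcal H_i$.

\begin{cor}\label{exact}
For all large $n$, the set $\Sigma_i$ lies in $\NL(nL)$ and has codimension $\mu n+1-g_i-\dim\mathcal H_i$. The rest of $\NL(nL)$ has codimension at least $(\mu+\eta)n$, where $\eta>0$ depends only on $X$ and $L$. In particular
\[
\codim\NL(nL)=\mu n+1-\max_i\,(g_i+\dim\mathcal H_i).
\]
If $X$ is smooth, the same formula holds for the locus of normal surfaces considered in \cite{Jo}.
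\end{cor}

\begin{proof}
Choose $k$ such that $jL$ is very ample for all $j\geq k$, and write $nL=n'(kL)+jL$ with $k\leq j<2k$. Apply Theorem~\ref{structure} to $kL$, with $B=jL$ and $\delta=k\mu+1$. By induction on the codimension, its conclusion holds outside a set of codimension at least
\[
\delta(n'-\delta)-3=(\mu+1/k)n-O(1).
\]
A surface outside this set contains at most one curve of degree $\mu$, and it is not in $\NL(nL)$ if it contains none.

For large $n$, each curve in $\mathcal H_i$ imposes exactly $\mu n+1-g_i$ conditions. So $\Sigma_i$ has codimension at most $\mu n+O(1)$, and its very general member contains just one such curve. This gives the exact codimension of $\Sigma_i$. A class restricted from $X$ has degree divisible by $n$, so $\Sigma_i\subset\NL(nL)$ once $n>\mu$. Finally, suppose that $X$ is smooth. By Bertini's theorem, the general surface of large degree through a given integral curve is smooth off that curve and at its generic point. It is therefore normal.
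\end{proof}

For the proof of the theorem we need a substitute for Lemma~\ref{green}.

\begin{lemma}\label{square}
Let $T\subset S_n\otimes H$ have codimension at most $c$, and let $0\leq e\leq n$. For a functional $p$ on $S_{n+e}\otimes H$ which vanishes on $TS_e$, put
\[
P(p)=\{g\in S_e:\ p(gS_n\otimes H)=0\}.
\]
Then $P(p)$ has codimension at most $c$ in $S_e$. If $p$ is chosen so that $P=P(p)$ has the least possible dimension, then $P^2S_{n-e}\otimes H\subset TS_e$.
\end{lemma}

\begin{proof}
The space $P(p)$ is the kernel of a map $\beta_p:S_e\to((S_n\otimes H)/T)^*$ which depends linearly on $p$. This gives the first assertion. Let $\beta_p$ have maximal rank, and let $p'$ be any functional vanishing on $TS_e$. The rank of $\beta_p+z\beta_{p'}$ does not exceed that of $\beta_p$ for any $z\in\CC$, so $\beta_{p'}$ maps the kernel of $\beta_p$ into the image of $\beta_p$. Thus, for $g_1\in P$, there is $g'\in S_e$ with $\beta_{p'}(g_1)=\beta_p(g')$. For $g_2\in P$ and $u\in S_{n-e}\otimes H$ we get
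\[
p'(g_1g_2u)=p(g'g_2u)=0.
\]
As $p'$ was arbitrary, $g_1g_2u\in TS_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $Z$ be the cone over the smooth part of the given subvariety. Let $C_t$ be the union of the integral curves in $Y_t$ whose images in $\PP^3$ have degree at most $n/4$.

Suppose that some finite union of these curves has degree at least $\delta$, and take a minimal such union $C'$. Then $\deg\phi(C')<\delta+n/4$. The integer $b=\max(\delta,\deg\phi(C'))$ satisfies
\[
\deg\phi(C')\leq b\leq L\cdot C',\qquad \delta\leq b\leq n/2.
\]
By Lemma~\ref{count}, this happens in codimension at least $b(n-b)-3>c$. So after shrinking $Z$, each $C_t$ is a curve with $L\cdot C_t<\delta$, and it is the curve in the statement. We may assume that the $C_t$ form an algebraic family. By Proposition~\ref{two}, it remains to verify the two conditions $\WL$ and $\RNL$.

The curves $C_t$ depend on at most $\kappa(\delta)$ parameters. So every dense open subcone of $Z$ contains a cone on which $C_t$ is constant, of codimension
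\[
c_1\leq c+\kappa(\delta)\leq\chi(\delta)-1\leq\delta n\leq n^2/32.
\]
Then $4c_1\leq n^2/8<\binom{n+1}2$. Moreover $\chi(b)>n^2/8$ for $b>n/4$, since $\chi$ is nondecreasing and $\chi(b)\geq bn/2$ for $b\leq n+1$. Hence Proposition~\ref{topology} applies to this cone. By Lemma~\ref{spread}, we may assume that $\WL(Y_t,C_t)$ holds for all $t\in Z$.

Put $e=\lfloor n/4\rfloor-1$. Since $n\geq32\delta\geq64$, we have
\[
c<\frac{31n^2}{1024}-3<\frac{(n-3)(n+1)}{32}\leq\binom{e+2}2=\chi_e(e+1).
\]
The space $T_t$ has codimension at most $c$. Apply Lemma~\ref{square} to it. After shrinking $Z$ we can choose the functional to depend algebraically on $t$, and we can assume that the resulting spaces $P_t\subset S_e$ and $Q_t=P_t^3\subset S_{3e}$ form vector bundles. As $P_t$ has codimension less than $\chi_e(e+1)$, its base locus contains no curve of degree greater than $e$. In particular it contains no surface, and every curve of $Y_t$ lying over $\Bs Q_t$ is contained in $C_t$.

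We apply Proposition~\ref{criterion} with
\[
\epsilon=1,\qquad d=3e,\qquad m=e,\qquad A=H^0(\tX,K_{\tX}+(n-4e)L+B).
\]
Since $Q'_t\subset P_t^2S_e$, condition (\ref{criterion}.1) follows from Lemma~\ref{square}. Since $n-4e\geq4$, condition (\ref{criterion}.2) follows from Lemma~\ref{generation}. So $\RNL(Y_t,C_t)$ holds for very general $t$, and the theorem is proved.
\end{proof}

\begin{rmk}
The bound on $c$ in Theorem~\ref{structure} cannot be raised, for any $\delta$. Consider the surfaces of degree $n$ in $\PP^3$ which contain a smooth plane curve of degree $\delta$. The general one is smooth, and the curve has negative self-intersection on it. So this family has codimension exactly $\chi(\delta)-\kappa(\delta)=\delta(n-\delta)-3$. By Lemma~\ref{count}, applied to the union with the plane curve, its general member contains no nonempty curve of degree less than $\delta$. Yet its class group is not generated by the hyperplane class. The expression $\delta(n-\delta)-3$ increases up to $\delta=n/2$, and we do not know whether Theorem~\ref{structure} holds in the whole range $n\geq2\delta$.
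\end{rmk}

\end{document}
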